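\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LD}{\mathrm{LD}}

\begin{document}

\title{Optimal planar decompositions of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thickness of a graph is the least number of planar graphs into which its edges can be partitioned. In 1964 Beineke, Harary and Moon proved that $K_{m,n}$ has thickness $\lceil \frac{mn}{2(m+n-2)}\rceil$, apart from an infinite set of pairs in which $m$ and $n$ are odd and Euler's bound is almost tight. The formula is conjectured to hold for these pairs too. We divide them into two ranges. In each range parity forces a defect, which we confine to a few vertices. The first range is treated by list colouring nearly balanced tilings of a cycle, and the second by attaching forests to a stem of six vertices. We obtain the conjectured formula for all $m,n\ge2$, with no exceptions. More generally, on every closed surface of Euler characteristic $2-2g$, where $g$ is an integer, the thickness of $K_{m,n}$ is $\lceil \frac{mn}{2(m+n-2+2g)}\rceil$.

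\medskip\noindent {\bf Keywords}: thickness, complete bipartite graph, planar decomposition, defect graph, list edge colouring, matroid union
\end{abstract}

\section{Introduction}

Wires printed on one layer of a circuit board may not cross. A nonplanar network therefore has to be spread over several layers, and one wants to use as few as possible. The corresponding graph parameter is the \emph{thickness} $\theta(G)$ of Tutte \cite{Tutte}, the least number of planar subgraphs whose edge sets partition $E(G)$. Computing it is NP-hard \cite{Mansfield}, and exact values are known for few families. The case of complete graphs was finished in 1976 \cite{AG,BH}. See \cite{MOS} for a survey.

Our subject is the complete bipartite graph $K_{m,n}$, with sides $X$ and $Y$ of sizes $m,n\ge2$. Surfaces are closed and connected. For a surface $\Sigma$, define $\theta_\Sigma(G)$ like $\theta(G)$, using subgraphs that embed in $\Sigma$. Suppose that $\Sigma$ has Euler characteristic $2-2g$, where $g\ge0$ is an integer. By Euler's formula, a subgraph of $K_{m,n}$ that embeds in $\Sigma$ has at most $2(m+n-2+2g)$ edges. Hence
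\begin{equation}\label{lower}
\theta_\Sigma(K_{m,n})\ge\left\lceil\frac{mn}{2(m+n-2+2g)}\right\rceil .
\end{equation}
Whether equality always holds in the plane is a question going back to \cite{BHM}; see also \cite{HC1,HC2,MOS}.

\begin{conjecture}\label{conj}
$\theta(K_{m,n})=\lceil \frac{mn}{2(m+n-2)}\rceil$ for all $m,n\ge2$.
\end{conjecture}

Beineke, Harary and Moon settled most cases.

\begin{theorem}[\cite{BHM}]\label{bhm}
Conjecture \ref{conj} holds for $m\le n$, except possibly when $m$ and $n$ are both odd and $n=\lfloor \frac{2k(m-2)}{m-2k}\rfloor$ for some integer $k$.
\end{theorem}

Hu and Chen later determined the thickness of $K_{m,m+4}$ \cite{HC1} and of $K_{m,m+8}$ \cite{HC2}. These results leave infinitely many pairs, among them $(19,29)$, $(19,47)$, $(23,75)$ and $(25,59)$. Beineke \cite{Beineke} studied $\theta_\Sigma(K_{n,n})$ for some surfaces of small genus. The case of a single layer is covered by the theorems of Ringel.

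\begin{theorem}[\cite{R1,R2}]\label{ringel}
For $m,n\ge3$, the orientable genus of $K_{m,n}$ is $\lceil (m-2)(n-2)/4\rceil$ and its nonorientable genus is $\lceil (m-2)(n-2)/2\rceil$.
\end{theorem}

We prove that equality holds in (\ref{lower}) for all $m$, $n$ and $g$. With a number $k$ of layers we always associate the parameters
\begin{equation}\label{par}
r=m-2k,\qquad s=n-2k,\qquad \varepsilon=2k(m+n-2+2g)-mn=4k(k-1+g)-rs .
\end{equation}
The task is to show that $k$ layers suffice whenever $\varepsilon\ge0$. The method of \cite{BHM} extends to every $g$, and it leaves the cases in which $k\ge2$, the numbers $m\le n$ are odd, and $0<\varepsilon<r$. We separate these cases as follows.

\medskip
(C1) $r\le k-1$, and moreover $r\le k-2$ if $g=0$.

(C2) $r\ge k+1$.
\medskip

\noindent The standing assumptions just listed are part of both conditions.

Our strategy has a parallel in the work of Liu and Zhou \cite{LZ} on data placements. They consider triple systems whose parameters exclude a balanced solution. They use the parity of degrees to find the unavoidable irregularity and record it in a defect graph. They then assign it to a small controlled part of the design and complete the design with exactly balanced pieces. We borrow the language of defect graphs for planar decompositions, although none of their theorems is needed. Besides Theorem \ref{ringel}, we rely on a list colouring theorem of Borodin, Kostochka and Woodall and on the matroid union theorem.

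Section 2 describes the defect and the operations from which layers are built. Section 3 reduces the problem to (C1) and (C2) and constructs nearly balanced tilings. Sections 4 and 5 deal with (C1) and (C2), respectively. The main theorems are collected in Section 6.

\section{Combinatorial descriptions}

A graph is \emph{$g$-embeddable} if it embeds in every surface of Euler characteristic $2-2g$. Thus $0$-embeddable means planar. Each surface of Euler characteristic $-2g$ arises from the orientable surface of genus $g$ by adding a tube, twisted or not. So a $g$-embeddable graph is also $(g+1)$-embeddable.

A \emph{layer decomposition} $\LD_g(m,n;k)$ is a partition of the edges of $K_{m,n}$ into $k$ $g$-embeddable graphs, called \emph{layers}. To construct one, it is enough to cover the edges by $k$ $g$-embeddable graphs. These may contain auxiliary vertices and edges, which are deleted at the end.

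The number $\varepsilon$ in (\ref{par}) is the total amount by which the layers fall short of Euler's bound. We call it the \emph{defect}. The following remark explains the shape of our constructions.

\begin{remark}\rm
Let $m$ and $n$ be odd. Then $\varepsilon$ is odd, so some layer falls short of Euler's bound. Since $\varepsilon$ can equal $1$, we cannot afford to lose more than one edge in total. Moreover, if edge-disjoint $4$-cycles are removed from $K_{m,n}$, then all degrees in the remaining \emph{defect graph} are odd. Hence the layers cannot be assembled from $4$-cycles alone. A vertex of degree two can be added along an auxiliary edge at no cost, but each vertex can be used in this way only once per layer. For (C2), three such vertices on each side will carry the paths of the defect graph.
\end{remark}

The next lemma is the standard way of joining embeddings. Tubes are used in a similar manner in Craft's graphical surfaces \cite{Craft}.

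\begin{lemma}\label{glue}
Let $G$ be $g$-embeddable.
\begin{enumerate}
\item[(i)] If $P$ is planar and $G\cap P$ is empty, a single vertex, or a single edge with its two ends, then $G\cup P$ is $g$-embeddable.
\item[(ii)] Let $xy$ and $x'y'$ be vertex-disjoint edges of $G$. Identify $x$ with $x'$ and $y$ with $y'$, and delete loops and repeated edges. The resulting graph is $(g+1)$-embeddable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Draw $P$ in the plane with $G\cap P$ on the outer face. Insert this drawing in a thin disc beside $G\cap P$, or in any empty disc if $G\cap P$ is empty.

(ii) Embed $G$ in the orientable surface of genus $g$. Draw a parallel edge beside each of $xy$ and $x'y'$, creating two disjoint empty discs. Remove their interiors and join the two boundary circles by a cylinder. We may choose whether the new surface is orientable. In either case the cylinder contains disjoint arcs from $x$ to $x'$ and from $y$ to $y'$, because each circle carries only two marked points. Contract these arcs.
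\end{proof}

To \emph{attach a twin} to a set $W$ of vertices is to add two new adjacent vertices and join both to every vertex of $W$. A path with a twin attached to all its vertices is planar. To see this, draw the path on a line and put one new vertex on each side.

\begin{lemma}\label{ops}
Let $G$ be $g$-embeddable.
\begin{enumerate}
\item[(i)] Attaching a twin to the ends of an edge leaves $G$ $g$-embeddable. So does adding a new vertex joined to both ends of an edge, or to a single vertex.
\item[(ii)] Adding all four edges between two vertex-disjoint edges of $G$ gives a $(g+1)$-embeddable graph.
\item[(iii)] Let $x_1x_2$ and $x_3x_4$ be edges of $G$ such that $\{x_1,x_2,x_3\}$ and $\{x_2,x_3,x_4\}$ are $3$-sets. Attaching one twin to each of these sets gives a $(g+1)$-embeddable graph.
\item[(iv)] If $xyz$ is a path in $G$, then attaching two twins to $\{x,y,z\}$ gives a $(g+1)$-embeddable graph.
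\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{glue}(i). For (ii), attach a twin to one of the two edges and identify it with the other by Lemma \ref{glue}(ii).

For (iii), take new vertices $x_3',x_4'$ and the path $x_1x_2x_3'x_4'$. Attach twins to $\{x_1,x_2,x_3'\}$ and to $\{x_2,x_3',x_4'\}$. This gives two planar graphs sharing the edge $x_2x_3'$, so their union is planar. It meets $G$ in the edge $x_1x_2$. Add it to $G$ by Lemma \ref{glue}(i), and then identify $x_3'x_4'$ with $x_3x_4$ by Lemma \ref{glue}(ii).

Part (iv) is (iii) with $(x_1,x_2,x_3,x_4)=(y,x,z,y)$.
\end{proof}

\section{Strips and nearly balanced tilings}

In this section and the next we take $X=\Z_m$. The neighbourhood of a vertex of $Y$ in a layer will be an interval of $\Z_m$.

\subsection{Strips}

\begin{lemma}\label{strip}
Let $m\ge3$, and let $J$ be a set of $m+2g$ consecutive integers. Let $I_1,\ldots,I_\ell\subseteq J$ be intervals with $2\le|I_i|\le m$, such that the last two elements of $I_i$ are the first two elements of $I_{i+1}$. Take the path on $J$, attach a twin to every $I_i$, and reduce the vertices of $J$ modulo $m$. The resulting graph is $g$-embeddable.
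\end{lemma}

\begin{proof}
The path on $I_i$ together with its twin is planar. For $i>1$, it meets the union of the earlier pieces in a single edge. The rest of the path on $J$ consists of pendant paths. By Lemma \ref{glue}(i), the graph is planar before the reduction.

Assume $J=\{0,\ldots,m+2g-1\}$. For $i=0,\ldots,g-1$ in turn, identify the edge $\{m+2i,m+2i+1\}$ with the current image of the edge $\{2i,2i+1\}$. The ends of the first edge have not been involved in an earlier step, so the two edges are vertex-disjoint. Thus Lemma \ref{glue}(ii) applies $g$ times.
\end{proof}

The array of intervals in the next proof is essentially that of \cite{BHM}. We include the argument because we need it for every $g$.

\begin{construction}\label{even}
If $n$ is even, $r\ge1$ and $\varepsilon\ge0$, then there exists an $\LD_g(m,n;k)$.
\end{construction}

\begin{proof}
The inequality $\varepsilon\ge0$ is equivalent to $nr\le2k(m-2+2g)$. Put $f(i)=\lfloor ir/k\rfloor$. For $0\le i<n/2$ and $0\le j<k$, let
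\[
I(i,j)=\{x\in\Z: f(i+j)+2j\le x\le f(i+j+1)+2j+1\}.
\]
Split $Y$ into $n/2$ pairs. In layer $j$, join both vertices of the $i$th pair to $I(i,j)$ reduced modulo $m$.

For fixed $i$, the intervals $I(i,j)$ partition the $m$ integers from $f(i)$ to $f(i)+m-1$. So every edge of $K_{m,n}$ is covered. For fixed $j$, the last two elements of $I(i,j)$ are the first two of $I(i+1,j)$. The union of these intervals has size
\[
f(j+n/2)-f(j)+2\le\left\lceil\frac{nr}{2k}\right\rceil+2\le m+2g .
\]
Hence each layer is $g$-embeddable by Lemma \ref{strip}.
\end{proof}

\begin{lemma}\label{reduce}
Let $2\le m\le n$, $k\ge1$ and $\varepsilon\ge0$. If neither (C1) nor (C2) holds, then there exists an $\LD_g(m,n;k)$.
\end{lemma}

\begin{proof}
If $r\le0$, split $X$ into $k$ sets of size at most two and use the planarity of $K_{2,n}$. So let $1\le r\le s$. If $k=1$, then $(m-2)(n-2)\le4g$ and Theorem \ref{ringel} applies. If $mn$ is even, use Construction \ref{even}, interchanging the sides if necessary.

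Now let $k\ge2$ and let $m,n$ be odd, so that $\varepsilon$ is odd. If $\varepsilon\ge r$, then $K_{m,n+1}$ has defect $\varepsilon-r\ge0$, and Construction \ref{even} applies to it. Otherwise $0<\varepsilon<r$, and (\ref{par}) shows that $r$ does not divide $4k(k-1+g)$. Hence $r\ne k$, and also $r\ne k-1$ if $g=0$. So (C1) or (C2) holds.
\end{proof}

\subsection{Tilings}

Let $m=2k+r$ with $1\le r\le k-1$. A \emph{tile} is a \emph{pair} $\{x,x+1\}$ or a \emph{triple} $\{x-1,x,x+1\}$ in $\Z_m$. The \emph{centre} of this triple is $x$. A \emph{tiling} is a partition of $\Z_m$ into $k$ tiles, so it has $r$ triples and $k-r$ pairs. Families of tilings may contain repetitions.

A strip has room for two triples at each centre, except near the place where the cycle is cut open. The following lemma produces tilings that respect these capacities. In its proof the whole defect is placed at the two points $-1$ and $0$.

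\begin{lemma}\label{tilings}
Let $m=2k+r$, and let $r$ and $t$ be odd integers with
\[
rt=4k^2-4c-\varepsilon,\qquad 0\le c\le k,\qquad 0<\varepsilon<r\le k-1 .
\]
Let $C_1,\ldots,C_c$ be disjoint pairs of the form $\{x-1,x\}$ in $\Z_m$. Then there is a family of $2k+t$ tilings in which every point is the centre of at most $2k$ triples, and every point of $C_1\cup\cdots\cup C_c$ is the centre of at most $2k-2$ triples.
\end{lemma}

\begin{proof}
Put $N=2k+t$. We have $r(t+1)>4k^2-4c\ge4k(k-1)\ge4kr$. As $t$ is odd, this gives $t\ge4k+1$. Note also that $\varepsilon$ is odd.

We first prescribe the number $w_x$ of tiles that will begin at $x$. For $0\le x\le m-1$, start with $w_x=(t+1)/2$ if $x$ is even and $w_x=(t-1)/2$ if $x$ is odd. Add $2$ to $w_x$ whenever $\{x-1,x\}$ is one of the $C_j$. Finally add $(\varepsilon-1)/2$ to $w_0$. Since $m$ is odd,
\[
\sum_{x\in\Z_m}w_x=\frac{mt+1}{2}+2c+\frac{\varepsilon-1}{2}=kt+2k^2=kN .
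\]
For every $x\in\Z_m$ we have
\begin{equation}\label{low}
w_x+w_{x+1}\ge
\begin{cases}
t+2 & \text{if } x\in C_1\cup\cdots\cup C_c,\\
t & \text{otherwise.}
\end{cases}
\end{equation}
The $C_j$ are disjoint, so at most one of $w_x,w_{x+1}$ was raised on their account. Using $\varepsilon<k$ and $t\ge4k+1$, we get
\begin{equation}\label{len}
w_x+w_{x+1}\le t+3+\frac{\varepsilon-1}{2}\le N,\qquad
w_x+w_{x+1}+w_{x+2}\ge\frac{3t-1}{2}\ge N .
\end{equation}

Let $(e_i)_{i\in\Z}$ be a nondecreasing sequence in which each integer $x$ occurs exactly $w_{x\bmod m}$ times. Then $e_{i+kN}=e_i+m$. If $e_{i+N}\le e_i+1$, then two consecutive integers occur at least $N+1$ times in total. If $e_{i+N}\ge e_i+4$, then the integers $e_i+1,e_i+2,e_i+3$ occur at most $N-1$ times in total. Both conclusions contradict (\ref{len}), so $e_{i+N}-e_i\in\{2,3\}$.

It follows that, for $0\le p<N$, the sets
\[
\{e_i,\ldots,e_{i+N}-1\}\bmod m,\qquad i=p,\ p+N,\ \ldots,\ p+(k-1)N,
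\]
form a tiling. The indices $i$ used by these $N$ tilings make up one full period, so exactly $w_x$ tiles begin at $x$.

In each tiling exactly one of three things happens: a tile begins at $x$, a tile begins at $x+1$, or $x$ is the centre of a triple. Hence $x$ is the centre of $N-w_x-w_{x+1}$ triples, and (\ref{low}) completes the proof.
\end{proof}

\section{Layer decompositions for (C1)}

A tiling is \emph{coloured} if its $k$ tiles receive the colours $1,\ldots,k$ bijectively. Suppose that every $y\in Y$ is given a coloured tiling. In layer $j$, join $y$ to the points of its tile of colour $j$. This partitions the edges of $K_{m,n}$, and only the embeddability of the layers has to be checked. We choose the colours with the following strengthening of Galvin's theorem \cite{Galvin}.

\begin{theorem}[{\cite[Theorem 3]{BKW}}]\label{bkw}
Suppose that each edge $uv$ of a bipartite multigraph has a list of at least $\max\{d(u),d(v)\}$ colours, where $d$ denotes the degree. Then the multigraph has a proper edge colouring from these lists.
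\end{theorem}

\begin{lemma}\label{colour}
Under the hypotheses of Lemma \ref{tilings}, there is a family of $2k+t$ coloured tilings such that
\begin{enumerate}
\item[(i)] every point is the centre of at most two triples of each colour;
\item[(ii)] for $j\le c$, no triple of colour $j$ has its centre in $C_j$; and
\item[(iii)] if $r\le k-2$, then for $j\le c$ no pair of colour $j$ equals $C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the tilings of Lemma \ref{tilings}. Form a bipartite graph with one node for each tiling on one side, and two nodes for each point of $\Z_m$ on the other. Each triple of each tiling becomes an edge from that tiling to one of the two nodes of its centre. Share these edges out so that the nodes of a point have degree at most $k$, and at most $k-1$ if the point lies in some $C_j$. The node of a tiling has degree $r\le k-1$.

Give a triple the list $\{1,\ldots,k\}\setminus\{j\}$ if its centre lies in $C_j$, and the list $\{1,\ldots,k\}$ if it lies in no $C_j$. Theorem \ref{bkw} colours the triples so that (i) and (ii) hold and the triples of each tiling have distinct colours.

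In each tiling, assign the $k-r$ unused colours bijectively to the $k-r$ pairs. Condition (iii) forbids at most one colour for each pair and at most one pair for each colour. If $k-r\ge2$, then $K_{k-r,k-r}$ with a matching removed still has a perfect matching. So (iii) can be met.
\end{proof}

\begin{lemma}\label{c1plane}
If $g=0$ and (C1) holds, then there exists an $\LD_0(m,n;k)$.
\end{lemma}

\begin{proof}
Since $m>2k$, we can choose $k$ disjoint pairs $C_j=\{z_j,z_j+1\}$. By (\ref{par}), Lemma \ref{colour} applies with $c=k$ and $t=s$. It gives $n$ coloured tilings, which we assign to the vertices of $Y$.

Fix $j$. Apply Lemma \ref{strip} to $J=\{z_j+1,\ldots,z_j+m\}$ and all its subintervals of size three. We obtain a planar graph in which a twin is attached to every triple with centre outside $C_j$, and every pair other than $C_j$ is an edge. By (i) and (ii) of Lemma \ref{colour}, the vertices of $Y$ whose tile of colour $j$ is a triple can be represented by distinct vertices of these twins. By (iii), every other vertex of $Y$ is joined to the two ends of an edge, and Lemma \ref{ops}(i) adds it. Thus layer $j$ is planar.
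\end{proof}

\begin{lemma}\label{c1surface}
If $g\ge1$ and (C1) holds, then there exists an $\LD_g(m,n;k)$.
\end{lemma}

\begin{proof}
Put
\[
q=\left\lceil\frac{k(g-1)}{r}\right\rceil,\qquad c=qr-k(g-1),\qquad t=s-4q .
\]
Then $0\le c<r$, the number $t$ is odd, and (\ref{par}) gives $rt=4k^2-4c-\varepsilon$. Fix a tiling $\mathcal{T}$ whose triples have centres $z_1,\ldots,z_r$. The pairs $C_j=\{z_j,z_j+1\}$, $1\le j\le c$, are disjoint. Lemma \ref{colour} supplies coloured tilings for $n-4q$ vertices of $Y$.

Divide the other $4q$ vertices into quadruples numbered $\ell=0,\ldots,q-1$. In each quadruple, give two vertices the tiling $\mathcal{T}$ and two its translate $\mathcal{T}+1$. In quadruple $\ell$, the triples with centres $z_i$ in $\mathcal{T}$ and $z_i+1$ in $\mathcal{T}+1$ receive the colour congruent to $\ell r+i$ modulo $k$. Call these four triples the \emph{batch} $(\ell,i)$. The $r$ colours used in one quadruple are distinct, and the pairs receive the remaining colours in any way. Since $qr=k(g-1)+c$, there are $g$ batches of colour $j$ if $j\le c$, and $g-1$ otherwise.

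Fix $j$. Apply Lemma \ref{strip} to $J=\{0,\ldots,m+1\}$ and all its subintervals of size three. We obtain a $1$-embeddable graph in which a twin is attached to every triple and every pair is an edge. These twins accommodate the triples of colour $j$ that come from Lemma \ref{colour}. If $j\le c$, then the twins with centres in $C_j$ are still unused, and they accommodate the batch $(0,j)$.

In all cases $g-1$ batches of colour $j$ remain. Add a batch with centres $z$ and $z+1$ by Lemma \ref{ops}(iii), applied to the edges $\{z-1,z\}$ and $\{z+1,z+2\}$. Finally add the vertices whose tile is a pair by Lemma \ref{ops}(i). The result is $g$-embeddable.
\end{proof}

Lemmas \ref{c1plane} and \ref{c1surface} together settle the first range.

\begin{theorem}\label{c1}
An $\LD_g(m,n;k)$ exists whenever (C1) holds.
\end{theorem}

\section{Layer decompositions for (C2)}

We now set aside a \emph{stem} of three vertices on each side and divide all other vertices into groups of size two. The edges between two groups on opposite sides form a $4$-cycle. These $4$-cycles are distributed among the layers by means of forests, and the stem absorbs the irregularity.

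\subsection{Forests}

We use the matroid union theorem of Nash-Williams and Edmonds.

\begin{theorem}[{\cite{NW}; see \cite[Chapter 42]{Schrijver}}]\label{union}
Let $\rho_1,\ldots,\rho_k$ be the rank functions of $k$ matroids on a finite set $E$. The largest size of a union $E_1\cup\cdots\cup E_k$, with $E_j$ independent in the $j$th matroid, is
\[
\min_{F\subseteq E}\Big(|E\setminus F|+\sum_{j=1}^k\rho_j(F)\Big).
\]
\end{theorem}

\begin{lemma}\label{forests}
Let $k\ge2$, and let $K$ be a complete bipartite graph with sides of sizes $a,b\ge1$. Let $Z_1,Z_2$ be disjoint nonempty sets of vertices, and put $Z_j=\emptyset$ for $3\le j\le k$. Let $K^j$ be the multigraph obtained from $K$ by identifying all vertices of $Z_j$. Put
\[
\Phi=ab-k(a+b-1)-2+|Z_1|+|Z_2| .
\]
Then there are disjoint sets $E_1,\ldots,E_k\subseteq E(K)$ such that $E_j$ is a forest in $K^j$ and at most $\max\{0,\Phi\}$ edges of $K$ lie in no $E_j$.
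\end{lemma}

\begin{proof}
Let $\rho_j$ be the rank function of the cycle matroid of $K^j$, and put $\varphi(F)=|F|-\sum_j\rho_j(F)$. We have $\rho_j(E(K))=a+b-|Z_j|$ for $j=1,2$, and $\rho_j(E(K))=a+b-1$ for $j\ge3$. Thus $\varphi(E(K))=\Phi$. By Theorem \ref{union}, it suffices to show that $\varphi(F)\le\max\{0,\Phi\}$ for every $F\subseteq E(K)$. Consider the components of the spanning subgraph of $K$ with edge set $F$.

Suppose first that every component has at most $k-1$ vertices on one of its sides. A component with vertex set $C$ then has at most $(k-1)(|C|-1)$ edges. Its rank in $K^j$ is $\min\{|C|-1,|C\setminus Z_j|\}$. Since $Z_1$ and $Z_2$ are disjoint, its ranks in $K^1$ and $K^2$ sum to at least $|C|-1$. So its $k$ ranks sum to at least $(k-1)(|C|-1)$. In $K^j$ different components share at most the identified vertex, so $\rho_j$ is additive over components. Hence $\varphi(F)\le0$.

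Suppose next that some component $C$ has at least $k$ vertices on each side. Let $C'$ be another component, possibly a single vertex, and add to $F$ all edges of $K$ between $C$ and $C'$. This adds at least $k$ edges. It raises each $\rho_j$ by at most one, because every new edge after the first has both ends in one component. So $\varphi$ does not decrease. Repeat this until the subgraph is connected, and then add all remaining edges, which changes no rank. We conclude that $\varphi(F)\le\Phi$.
\end{proof}

\subsection{The stem}

\begin{lemma}\label{split}
Let $p,d\ge0$ be integers with $3p\ge d$. Then $p=p_0+p_1+p_3$ for some nonnegative integers satisfying
\[
p_0=\max\{0,p-d\},\qquad p_1+3p_3\le d,\qquad
p_0+p_1+\left\lceil\frac{p_0}{2}\right\rceil=\left\lceil\frac{3p-d}{2}\right\rceil .
\]
\end{lemma}

\begin{proof}
If $p\le d$, take $p_0=0$, $p_1=\lceil(3p-d)/2\rceil$ and $p_3=p-p_1$. If $p>d$, take $(p_0,p_1,p_3)=(p-d,d,0)$.
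\end{proof}

\begin{construction}\label{stem}
Let $k\ge2$, $m=2a+3$ and $n=2b+3$, where $k\le a,b\le3k-5+2g$. If $\varepsilon\ge0$, then there exists an $\LD_g(m,n;k)$.
\end{construction}

\begin{proof}
The defect is odd, so $\varepsilon\ge1$. By interchanging the sides if necessary, we may assume that
\begin{equation}\label{parity}
b\equiv k\pmod2\qquad\text{or}\qquad a\not\equiv k\pmod2 .
\end{equation}
Choose $U=\{u_1,u_2,u_3\}\subset X$ and $V=\{v_1,v_2,v_3\}\subset Y$. Partition $X\setminus U$ into a set $\cA$ of $a$ groups of size two, and $Y\setminus V$ into a set $\cB$ of $b$ groups of size two. Fix a group $A^*\in\cA$.

Apply Lemma \ref{split} with $(p,d)=(b,3k-4)$ and with $(p,d)=(a-1,3k-6)$. This gives partitions
\[
\cB=\cB_0\cup\cB_1\cup\cB_3,\qquad \cA\setminus\{A^*\}=\cA_0\cup\cA_1\cup\cA_3 ,
\]
with $|\cB_i|=b_i$ and $|\cA_i|=a_i$. Put $h_1=\lceil b_0/2\rceil$, $h_2=\lceil a_0/2\rceil$, and $h_j=0$ for $j\ge3$. The upper bound on $a$ and $b$ gives $a_0,b_0\le2g$, so $h_1,h_2\le g$. We also have
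\begin{equation}\label{room}
b_1+3b_3\le3k-4,\qquad a_1+3a_3\le3k-6,
\end{equation}
\begin{equation}\label{cost}
b_0+b_1+h_1=\left\lceil\frac{3b-3k+4}{2}\right\rceil,\qquad
a_0+a_1+h_2=\left\lceil\frac{3a-3k+3}{2}\right\rceil .
\end{equation}
In particular $b_0+b_1>0$. The layers are built in four steps.

\medskip
Step 1: the defect paths. A \emph{wedge} consists of the two edges from a vertex of the stem, its \emph{apex}, to a group on the other side. For each $B\in\cB_3$ take the three wedges from $u_1,u_2,u_3$ to $B$. For each $B\in\cB_1$ take one wedge from a vertex $u(B)\in U$ to $B$. Also take the single edge $u_1v_1$, and regard $u_1$ as its apex.

By (\ref{room}), there are at most $3(k-1)$ of these paths, and $b_3\le k-2$. So we can choose the vertices $u(B)$ such that each $u_i$ is the apex of at most $k-1$ paths. Reserve the paths for the layers $2,\ldots,k$, sending paths with the same apex to different layers.

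Similarly, take the three wedges from $V$ to each $A\in\cA_3$, and one wedge from a vertex $v(A)\in V$ to each $A\in\cA_1$. By (\ref{room}), we can arrange that each $v_i$ is the apex of at most $k-2$ wedges. Reserve these wedges for the layers $3,\ldots,k$, again sending those with the same apex to different layers.

\medskip
Step 2: the other edges at the stem. We define graphs $G_1$ and $G_2$. Whenever a group is attached to a set, its two vertices play the role of a twin.

For $G_1$, begin with a triangle on $U$. Put $v_2$ inside it and $v_3$ outside it, and join both to all of $U$. Put $v_1$ in the face $u_2u_3v_3$ and join it to $u_2,u_3,v_3$. This planar graph contains $v_1v_3$ and every edge between $U$ and $V$ except $u_1v_1$. Now attach
\begin{itemize}
\item each $B\in\cB_1$ to the edge $U\setminus\{u(B)\}$;
\item each $A\in\cA_1$ with $v(A)=v_2$ to the edge $v_1v_3$; and
\item each $B\in\cB_0$ to $U$.
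\end{itemize}
The groups of $\cB_0$ can be added two at a time by Lemma \ref{ops}(iv), with an auxiliary twin if $b_0$ is odd. Together with Lemma \ref{ops}(i), this shows that $G_1$ is $h_1$-embeddable.

For $G_2$, begin with the path $v_1v_2v_3$ and attach $A^*$ to all of $V$. This graph is planar. Attach each $A\in\cA_1$ with $v(A)\ne v_2$ to the edge $V\setminus\{v(A)\}$, and each $A\in\cA_0$ to $V$. As before, $G_2$ is $h_2$-embeddable. It contains no vertex of $U$.

For $j\ge3$, let $G_j$ be the empty graph. Every edge of $K_{m,n}$ with an end in $U\cup V$ now lies in $G_1$, in $G_2$, or in a path of Step 1.

Let $Z_j$ be the set of groups that occur in $G_j$. Each of them spans an edge of $G_j$. The sets $Z_1$ and $Z_2$ are disjoint and nonempty, and
\[
|Z_1|+|Z_2|=a_0+a_1+b_0+b_1+1 .
\]

\medskip
Step 3: the edges between groups. Apply Lemma \ref{forests} to the complete bipartite graph $K$ with sides $\cA$ and $\cB$. By (\ref{parity}), at least one of the two fractions in (\ref{cost}) is an integer. Therefore
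\begin{align*}
\Phi+h_1+h_2&=ab-k(a+b-1)-1+\left\lceil\frac{3a+3b-6k+7}{2}\right\rceil\\
&=\left\lceil\frac{mn+1-2k(m+n-2)}{4}\right\rceil
=kg+\left\lceil\frac{1-\varepsilon}{4}\right\rceil\le kg .
\end{align*}
Since also $h_1+h_2\le kg$, the forests $E_1,\ldots,E_k$ miss at most $\sum_j(g-h_j)$ edges of $K$. Partition the missed edges into sets $E_1',\ldots,E_k'$ with $|E_j'|\le g-h_j$.

Fix $j$, and regard $E_j$ as a spanning forest of $K^j$. If $Z_j\ne\emptyset$, root the tree containing the identified vertex at that vertex. Root the other trees arbitrarily, and add each of their root groups to $G_j$ as an isolated edge. Then proceed away from the roots. Each edge of $E_j$ joins a group that is already present to one that is not, and we attach the second group to the first. By Lemmas \ref{glue}(i) and \ref{ops}(i), the graph stays $h_j$-embeddable. Every group now spans an edge of it.

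Next, for each edge $AB\in E_j'$, add the four edges between $A$ and $B$. By Lemma \ref{ops}(ii), the resulting graph is $g$-embeddable.

\medskip
Step 4: inserting the defect paths. So far, no vertex of $U$ occurs in the layers $2,\ldots,k$, and no vertex of $V$ occurs in the layers $3,\ldots,k$. In each layer, add first the reserved wedges with apex in $V$, and then the reserved paths with apex in $U$. Each apex is a new vertex. It is joined either to both ends of an edge or, in the case of $u_1v_1$, to $v_1$ alone; if $v_1$ is absent, we first add it as an isolated vertex. By Lemmas \ref{glue}(i) and \ref{ops}(i), all layers remain $g$-embeddable. Together they contain every edge of $K_{m,n}$.
\end{proof}

\begin{theorem}\label{c2}
An $\LD_g(m,n;k)$ exists whenever (C2) holds.
\end{theorem}

\begin{proof}
The numbers $r$ and $s$ are odd, with $s\ge r\ge k+1\ge3$ and $rs\le4k(k-1+g)$. If $(k,g)$ were $(2,0)$ or $(3,0)$, we would get $9\le8$ or $25\le24$. Hence $k+2g>3$, and so
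\[
s\le\frac{4k(k-1+g)}{k+1}=4(k-1+g)-\frac{4(k-1+g)}{k+1}<4k+4g-6 .
\]
Thus $3\le r\le s\le4k+4g-7$. The numbers $a=k+(r-3)/2$ and $b=k+(s-3)/2$ therefore lie between $k$ and $3k-5+2g$, and Construction \ref{stem} applies.
\end{proof}

For example, $K_{19,29}$ with $k=6$ and $g=0$ has defect $\varepsilon=1$. To satisfy (\ref{parity}) we take $a=13$ and $b=8$. Then $(b_0,b_1,b_3)=(0,5,3)$, $(a_0,a_1,a_3)=(0,12,0)$ and $\Phi=0$. The six planar layers hold $551$ edges, where Euler's formula allows $552$.

\section{Conclusion}

We can now state the main results.

\begin{theorem}\label{main}
Let $m,n\ge2$ and $g\ge0$ be integers, and let $\Sigma$ be a closed surface of Euler characteristic $2-2g$, orientable or not. Then
\[
\theta_\Sigma(K_{m,n})=\left\lceil\frac{mn}{2(m+n-2+2g)}\right\rceil .
\]
\end{theorem}

\begin{proof}
Assume $m\le n$, and let $k$ be the right-hand side. Then $\varepsilon\ge0$. By Lemma \ref{reduce} and Theorems \ref{c1} and \ref{c2}, there exists an $\LD_g(m,n;k)$. Hence $\theta_\Sigma(K_{m,n})\le k$. The reverse inequality is (\ref{lower}).
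\end{proof}

Taking $g=0$ removes all the possible exceptions from Theorem \ref{bhm} and proves Conjecture \ref{conj}.

\begin{corollary}
For all $m,n\ge2$, the thickness of $K_{m,n}$ is $\lceil\frac{mn}{2(m+n-2)}\rceil$.
\end{corollary}

Surfaces of odd Euler characteristic, including the projective plane, are not covered by Theorem \ref{main}. The reason is that the operation in Lemma \ref{glue}(ii) lowers the characteristic by two. Euler's formula allows two more edges for a single crosscap, which is exactly the size of a wedge. A natural next step is to find a version of Construction \ref{stem} in which every layer carries one extra wedge through a crosscap.

\end{document}
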